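\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,mathtools,amsfonts,amssymb,geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Jointly Estimated Diffusion Means on Spheres\\ are Unique and Never Smeary}
\author{Claude}
\date{Autonomous unpublished manuscript}
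\maketitle

\begin{abstract}
The diffusion mean and the diffusion variance of a distribution on a manifold are the starting point and the running time of the Brownian motion that fits it best. Estimating both together is known to prevent, in general situations, smeariness in all directions at once. We show that on spheres of every dimension it prevents smeariness in any direction. The joint likelihood has a maximizer exactly when the distribution is not a point mass and has nonzero Euclidean mean. The maximizer is then the only critical point, and its estimator satisfies a central limit theorem with rate $n^{-1/2}$, with no further assumption. The proof uses new properties of the spherical heat kernel, among them that it has only real zeros as a function of the cosine of the distance. Conversely, uniqueness fails on every compact symmetric space other than a round sphere, and directional smeariness occurs on the flat torus.
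\end{abstract}

\section{Introduction}

Directions are naturally recorded as points on a circle or a sphere, cf. \citet{MJ}. The usual location statistic for such data, the Fr\'echet mean, has two drawbacks. It need not be unique, and its estimator can converge more slowly than $n^{-1/2}$, cf. \citet{HH,EH}. The second phenomenon is called \emph{smeariness}, and \emph{directional smeariness} if it affects only some directions, cf. \citet{TEH}. On spheres it can be excluded by restricting the support, for instance to a hemisphere, cf. \citet{Pal}.

As an alternative, \citet{HES} and \citet{EHHS} introduced \emph{diffusion means}. For a random variable $X$ on a manifold with heat kernel $p$, they minimize
\begin{equation}\label{eq:L}
L(y,t)=\E[-\ln p(X,y,t)]
\end{equation}
over $y$, either for fixed $t>0$ or jointly with $t$. For fixed $t$ both drawbacks persist. For a joint minimizer, \citet[Theorem 4.8 and Corollary 4.9]{EHHS} proved that the Hessian of $L$ in $y$ has positive trace, unless $X$ is carried by critical points of the heat kernel. The mean is then at most directionally smeary.

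This leaves three obstacles to a central limit theorem (CLT) for the joint estimator. The Hessian in $y$ may still be singular, the Hessian in $(y,t)$ may be singular even if the former is not, and the minimizer may not be unique. Later work has treated the limit $t\to\infty$ \citep{DE}, lower bounds near distributions with several means \citep{HEH}, and limit theorems that are uniform in $t$ \citep{Cao}. The CLTs for means in the last paper assume uniqueness and a positive definite Hessian. We are not aware of a result that removes these obstacles, even on the circle, where \eqref{eq:L} is the likelihood of the wrapped normal distribution.

In this paper we remove all three on the spheres $\cS^m$, $m\ge1$. The heat kernel family turns out to behave like the von Mises--Fisher family, although it is not an exponential family. A uniqueness theorem of the same kind is known for the wrapped Cauchy family, cf. \citet{KT}. The contributions of this paper are
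\begin{enumerate}
\item A product formula for the spherical heat kernel. It implies log-concavity in the cosine of the distance for all $t>0$, which \citet[Lemma 3.3]{EHHS} proved for $t$ above a positive threshold.
\item A proof that $L$ has a minimizer if and only if $0<|\E[X]|<1$, and that it then has no other critical point.
\item A CLT with rate $n^{-1/2}$ for the joint estimator for \emph{every} such $X$. This includes the two pole distribution, which had to be excluded in \citet{EHHS}.
\item A converse: among compact symmetric spaces, uniqueness characterizes round spheres. On the flat torus directional smeariness does occur, so the result of \citet{EHHS} cannot be improved in this way on general manifolds.
\end{enumerate}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:spheres} treats the heat kernel and the likelihood on spheres, Section~\ref{sec:asymptotics} the estimators, and Section~\ref{sec:other} other spaces. The properties of the heat kernel are proved in Appendix~\ref{sec:aux}.

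\section{Background}\label{sec:background}

\subsection{Diffusion means}

Let $\cM$ be a compact connected Riemannian manifold of dimension $m$ and $p$ the heat kernel of $\frac12\Delta$. We take densities with respect to the normalized volume, which changes $L$ by a constant. The \emph{diffusion $t$-mean set} and the set of \emph{optimal diffusion parameters} are
\[
E_t(X)=\argmin_{y\in\cM}L(y,t),\qquad D(X)=\argmin_{(y,t)\in\cM\times(0,\infty)}L(y,t).
\]
Gradients and Hessians in $(y,t)$ refer to the product metric. For an i.i.d. sample $X_1,\dots,X_n\sim X$, let $L_n$ be the function \eqref{eq:L} of the empirical distribution. A minimizer $(\mu_n,t_n)$ of $L_n$ is the \emph{joint estimator}.

Let $\Phi=(f_1,\dots,f_N)$ be an orthonormal basis of the eigenspace of the first positive eigenvalue $\kappa$ of $-\Delta$. On $\cS^m$ we have $\kappa=m$ and $\Phi(y)=\sqrt{m+1}\,y$.

\begin{lemma}\label{lem:exist}
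Let $X$ be nonconstant. Uniformly in $y$, we have $L(y,t)\to\infty$ as $t\to0$ and $L(y,t)\to0$ as $t\to\infty$. If $\E[\Phi(X)]\ne0$, then $\min_yL(y,t)<0$ for all large $t$, and $D(X)\neq\emptyset$.
\end{lemma}
\begin{proof}
The Gaussian bound $p(x,y,t)\le Ct^{-m/2}e^{-d(x,y)^2/(Ct)}$ for $t\le1$ of \citet{LY} gives
\begin{equation}\label{eq:small}
L(y,t)\ge-\ln C+\frac m2\ln t+\frac1{Ct}\min_{y'}\E[d(X,y')^2],
\end{equation}
and the minimum is positive. The spectral expansion gives, uniformly as $t\to\infty$,
\[
L(y,t)=-e^{-\kappa t/2}\big(\ip{\E[\Phi(X)]}{\Phi(y)}+o(1)\big).
\]
If $\E[\Phi(X)]\neq0$, the inner product is a nonzero function of $y$ with integral zero, so it is positive somewhere. Hence $L$ has a nonempty compact sublevel set.
\end{proof}

\subsection{The heat kernel on spheres}

On $\cS^m\subset\R^{m+1}$ we have $p(y',y,t)=h(\ip{y'}{y},t)$ with
\begin{equation}\label{eq:series}
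h(x,t)=h_m(x,t)=\sum_{l\ge0}e^{-l(l+m-1)t/2}\,d_l\,R_l(x).
\end{equation}
Here $d_l$ is the dimension of the space of spherical harmonics of degree $l$, and $R_l$ is the Gegenbauer polynomial (the Chebyshev polynomial for $m=1$) normalized by $R_l(1)=1$. Primes denote derivatives in $x$. The heat equation and the classical relation between dimensions, cf. \citet{NSS}, read
\begin{equation}\label{eq:heat}
\partial_th=Ah:=\tfrac12\big((1-x^2)h''-mxh'\big),\qquad h_m'=(m+1)e^{-mt/2}h_{m+2}.
\end{equation}
In particular $h,h',h''>0$ on $[-1,1]$. We write $\ell=\ln h$ and
\begin{equation}\label{eq:notation}
\varphi=\frac{h'}h,\quad\psi=\frac{h''}{h'},\quad k=-\frac{\varphi'}\varphi,\quad u=\partial_t\ell,\quad U=x\varphi-(1-x^2)\varphi',\quad\rho=-\partial_t\ln\varphi=-\frac{u'}\varphi.
\end{equation}
With $x=\cos\theta$ we have $U=-\partial_\theta^2\ell$. A tilde marks the corresponding quantity in dimension $m+2$. By \eqref{eq:heat},
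\begin{equation}\label{eq:u}
\tilde\varphi=\psi,\qquad 2u=(1-x^2)\varphi\psi-mx\varphi.
\end{equation}

\section{Diffusion means on spheres}\label{sec:spheres}

\subsection{Properties of the heat kernel}

Everything in this section rests on the following theorem, which is proved in Appendix~\ref{sec:aux}.

\begin{theorem}\label{thm:kernel}
Let $m\ge1$ and $t>0$.
\begin{enumerate}
\item There are $a_j=a_j(t)>1$ with $\sum_j1/a_j<\infty$ such that $h(x,t)=h(0,t)\prod_{j\geq1}(1+x/a_j)$ for all $x\in\C$.
\item $U(\cdot,t)$ is nondecreasing on $[-1,1]$.
\item $\rho(\cdot,t)$ is nonincreasing on $[-1,1]$.
\end{enumerate}
\end{theorem}

Part 1 shows that $\ell$ is strictly concave in $x$. For an analogue on hyperbolic space, with the opposite sign, see \citet{Zhang}. We record further consequences of a product formula.

\begin{lemma}\label{lem:product}
Let $f(x)=c\prod_j(1+x/a_j)$ be nonconstant, with $c>0$, $a_j>1$ and $\sum_j1/a_j<\infty$. Define $\varphi,\psi,k$ from $f$ as in \eqref{eq:notation}. On $[-1,1]$ the functions $\varphi$, $k$, $\varphi''$ are positive, $xk\le\frac12$, and $xk$ and $\psi/\varphi$ are nondecreasing.
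\end{lemma}
\begin{proof}
With $\sigma_r=\sum_j(x+a_j)^{-r}$ we have $\varphi=\sigma_1$, $k=\sigma_2/\sigma_1$, $\varphi''=2\sigma_3$ and $\psi/\varphi=1-\sigma_2/\sigma_1^2$. Since $\sigma_2^2\le\sigma_1\sigma_3$, the last function is nondecreasing and $k'=(\sigma_2^2-2\sigma_1\sigma_3)/\sigma_1^2<0$. This settles the claims on $xk$ for $x\le0$. For $0\le x\le1$ we have $x/(x+a_j)\le\frac12$. Hence $xk\le\frac12$ and $(xk)'\ge(\sigma_2-2x\sigma_3)/\sigma_1\ge0$.
\end{proof}

Now put
\[
b(t)=\rho(0,t),\qquad\delta(x,t)=b(t)-\rho(x,t),\qquad\Lambda(t)=\frac{\varphi(1,t)}{\varphi(1,t)+\varphi(-1,t)}.
\]
The function $\Lambda$ is the two pole threshold $\Lambda_m$ of \citet{EHHS}.

\begin{lemma}\label{lem:delta}
For $x\in[-1,1]$ and $t>0$, the number $\delta$ lies between $0$ and $mxk/2$, and $\tilde\rho-\delta\ge\frac12$. Moreover $\frac{d}{dt}\Lambda>0$.
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:u} in $x$ and dividing by $-\varphi$ gives
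\begin{equation}\label{eq:rho}
2\rho=m(1-xk)+H,\qquad H=\tilde U+\frac\psi\varphi\,U.
\end{equation}
The functions $U$, $\tilde U$ and $\psi/\varphi>0$ are nondecreasing, and $U(0),\tilde U(0)>0$. Hence $H(0)>0$, $H(x)\ge H(0)$ for $x\ge0$, and $H(x)\le H(0)$ for $x\le0$. Since $\rho$ is nonincreasing and
\[
2\delta=mxk-\big(H(x)-H(0)\big),
\]
we get $0\le2\delta\le mxk$ for $x\ge0$ and $mxk\le2\delta\le0$ for $x\le0$. In particular $\delta\le m/4$. In dimension $m+2$, equation \eqref{eq:rho} and Lemma~\ref{lem:product} give $\tilde\rho\ge(m+2)/4$ for $x\ge0$, and by monotonicity for all $x$. Thus $\tilde\rho-\delta\ge\frac12$.

The derivative of $\Lambda$ has the sign of $\rho(-1)-\rho(1)\ge0$. If this vanished at some $t$, then $u'=-b\varphi$ on $[-1,1]$, with $b>0$ by \eqref{eq:rho}. This identity would extend to the meromorphic functions $u'$ and $\varphi$ on $\C$. But a derivative has no residues, while $\varphi$ has nonzero residues at the zeros of $h$.
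\end{proof}

\subsection{Critical points of the likelihood}

We first fix $t$ and extend the likelihood to the unit ball, where it is convex.

\begin{lemma}\label{lem:fixed}
Let $\mu$ be a critical point of $L(\cdot,t)$ on $\cS^m$. Put $x=\ip X\mu$ and $\lambda=\E[x\varphi(x,t)]$. Then
\begin{equation}\label{eq:lambda}
m\lambda=\E[(1-x^2)\varphi\psi]+2\partial_tL(\mu,t).
\end{equation}
If $\lambda>0$, then $E_t(X)=\{\mu\}$ and the Hessian of $L(\cdot,t)$ at $\mu$ is positive definite.
\end{lemma}
\begin{proof}
Equation \eqref{eq:lambda} is the expectation of \eqref{eq:u}. The function $F(y)=-\E[\ell(\ip Xy,t)]$ is convex on the closed unit ball. Its Euclidean gradient at $\mu$ is normal to the sphere, hence equals $-\lambda\mu$. Therefore $L(y,t)\ge L(\mu,t)+\lambda(1-\ip y\mu)$ for all $y\in\cS^m$, which gives both claims.
\end{proof}

At a joint critical point the last term of \eqref{eq:lambda} vanishes, so this lemma already makes the Hessian in $y$ positive definite unless $X=\pm\mu$ almost surely. To include the variable $t$, we show that the negative log-likelihood of a single observation is convex up to a first order term that does not depend on the observation.

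\begin{lemma}\label{lem:key}
Fix $\xi\in\cS^m$ and let $g(y,t)=\ell(\ip\xi y,t)$. For a tangent vector $V=(v,\tau)$ at $(\mu,t)$ put $W=\big(2b\tau v,\ b\tau^2-\frac2m|v|^2\big)$. Then, with $x=\ip\xi\mu$,
\[
-\Hess g(V,V)-dg(W)\ \ge\ (1-x^2)\,\varphi\psi\,\Big(\frac{|v|^2}m+\frac{\tau^2}4\Big).
\]
\end{lemma}
\begin{proof}
Let $w=\ip\xi v$. Using $\varphi'=-k\varphi$ and $\partial_t\varphi=-\rho\varphi$, we have
\begin{align*}
-\Hess g(V,V)&=\varphi kw^2+x\varphi|v|^2+2\rho\varphi w\tau-\tau^2\partial_tu,\\
dg(W)&=2b\varphi w\tau+\big(b\tau^2-\tfrac2m|v|^2\big)u.
\end{align*}
From \eqref{eq:u} and $\partial_t\psi=-\tilde\rho\psi$ we obtain
\[
x\varphi+\tfrac2mu=\tfrac1m(1-x^2)\varphi\psi,\qquad-2(\partial_tu+bu)=(\tilde\rho-\delta)(1-x^2)\varphi\psi+mx\delta\varphi.
\]
The left-hand side of the claim therefore equals
\[
\varphi\Big[kw^2-2\delta w\tau+\frac{mx\delta}2\tau^2\Big]+(1-x^2)\varphi\psi\Big(\frac{|v|^2}m+\frac{\tilde\rho-\delta}2\tau^2\Big).
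\]
By Lemma~\ref{lem:delta}, $\tilde\rho-\delta\ge\frac12$ and $\delta=s\,mxk/2$ for some $s\in[0,1]$. The square bracket is then
\[
k\Big(w-\frac{smx\tau}2\Big)^2+ks(1-s)\Big(\frac{mx\tau}2\Big)^2\ge0.\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness}

We say that $X$ has a \emph{two pole distribution} if $\bP(X=e)=1-\alpha$ and $\bP(X=-e)=\alpha$ for some $e\in\cS^m$ and $0<\alpha<\frac12$.

\begin{theorem}\label{thm:main}
Let $X$ be any random variable on $\cS^m$, $m\ge1$.
\begin{enumerate}
\item $D(X)\ne\emptyset$ if and only if $0<|\E[X]|<1$.
\item In this case $L$ has exactly one critical point $(\mu_*,t_*)$, and $D(X)=\{(\mu_*,t_*)\}$.
\item With $x=\ip X{\mu_*}$ and $\lambda_*=\frac1m\E[(1-x^2)h''(x,t_*)/h(x,t_*)]$, the Hessian at $(\mu_*,t_*)$ satisfies
\begin{equation}\label{eq:hess}
\Hess L\big((v,\tau),(v,\tau)\big)\ge\lambda_*\Big(|v|^2+\frac m4\tau^2\Big).
\end{equation}
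We have $\lambda_*>0$ unless $X$ has a two pole distribution, for which $\mu_*=e$ and $\Lambda(t_*)=\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $|\E[X]|=1$, then $X$ is constant and $L(X,t)\to-\infty$ as $t\to0$. Suppose that $\E[X]=0$ and that $(\mu,t)$ is a critical point. As $\varphi$ is strictly decreasing, $\lambda=\E[x(\varphi(x)-\varphi(0))]\le0$, with equality only if $x=0$ a.s. By \eqref{eq:lambda}, $\lambda\ge0$, with equality only if $x^2=1$ a.s. This is a contradiction. So $D(X)=\emptyset$ in both cases. If $0<|\E[X]|<1$, then $D(X)\ne\emptyset$ by Lemma~\ref{lem:exist}, and we assume this from now on.

Let $(\mu,t)$ be any critical point. We take expectations in Lemma~\ref{lem:key} with $\xi=X$. Since $W$ does not depend on $X$, the first order term contributes $dL(W)=0$. Hence \eqref{eq:hess} holds at $(\mu,t)$ with the constant $\lambda=\frac1m\E[(1-x^2)\varphi\psi]$, which is positive unless $X\in\{\pm\mu\}$ a.s.

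Suppose first that $X$ does not have a two pole distribution. Then every critical point is a nondegenerate local minimum. We conclude by a topological argument, in the spirit of \citet{MSS}. The map $(y,t)\mapsto z=e^{-mt/2}y$ identifies $\cS^m\times(0,\infty)$ with $B\setminus\{0\}$, where $B$ is the open unit ball of $\R^{m+1}$. By \eqref{eq:series},
\[
p(X,y,t)=1+(m+1)\ip Xz+\sum_{l\ge2}d_l\,|z|^{l(l+m-1)/m}R_l\big(\ip Xz/|z|\big).
\]
The derivatives of order $j\le2$ of the last sum are $O(|z|^{2+2/m-j})$, uniformly in $X$. Thus $L$ extends to a $C^2$ function on $B$, and its gradient at $0$ is $-(m+1)\E[X]\ne0$. By Lemma~\ref{lem:exist} its sublevel sets are compact. Every trajectory of $\dot z=-\nabla L(z)$ therefore accumulates at a critical point, and converges to it because a nondegenerate minimum attracts a neighborhood. The basins of attraction are open and disjoint, and they cover the connected set $B$. So there is exactly one critical point.

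Now let $X$ have a two pole distribution. If a critical point had $\mu\ne\pm e$, then $\lambda>0$ and $E_t(X)=\{\mu\}$ by Lemma~\ref{lem:fixed}. This is impossible, since the isometry $y\mapsto2\ip yee-y$ preserves $L(\cdot,t)$ and moves $\mu$. For $\mu=\pm e$, equation \eqref{eq:lambda} gives $2\partial_tL=m\lambda$, where
\begin{equation}\label{eq:twopole}
\lambda=\big(\varphi(1)+\varphi(-1)\big)\big(\Lambda(t)-\alpha\big)\ \text{ at }e,\qquad\lambda=\alpha\varphi(1)-(1-\alpha)\varphi(-1)<0\ \text{ at }-e.
\end{equation}
So $\mu=e$ and $\Lambda(t)=\alpha$, which determines $t$ by Lemma~\ref{lem:delta}.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotics}

\subsection{Joint estimation of $\mu$ and $t$}

Theorem~\ref{thm:main} also applies to empirical distributions. Whenever the sample average $\bar X_n$ satisfies $0<|\bar X_n|<1$, the joint estimator exists and is the only solution of the likelihood equations.

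\begin{theorem}\label{thm:clt}
Let $X$ be a random variable on $\cS^m$ with $0<|\E[X]|<1$. Almost surely, $(\mu_n,t_n)$ exists and is unique for all large $n$ and converges to $(\mu_*,t_*)$. Moreover,
\[
\sqrt n\,\big(\log_{\mu_*}\mu_n,\ t_n-t_*\big)\overset{\mathcal D}{\to}\cN(0,\Sigma).
\]
If $X$ does not have a two pole distribution, then $\Sigma=J^{-1}\,\mathrm{Cov}[\nabla_{(y,t)}\ln p(X,\mu_*,t_*)]\,J^{-1}$ with $J=\Hess L(\mu_*,t_*)$. If it does, then almost surely $\mu_n=\mu_*$ for all large $n$, and $t_n$ has asymptotic variance $\alpha(1-\alpha)/(\frac{d}{dt}\Lambda(t_*))^2$.
\end{theorem}
\begin{proof}
Almost surely $0<|\bar X_n|<1$ for large $n$. In the first case we use normal coordinates around $(\mu_*,t_*)$. Since $\ln p$ is smooth and $\cS^m$ is compact, the uniform law of large numbers gives $L_n\to L$ in $C^2$ on a compact neighborhood, almost surely. As $J$ is positive definite, any neighborhood of $(\mu_*,t_*)$ eventually contains a local minimum of $L_n$. By Theorem~\ref{thm:main} this point is $(\mu_n,t_n)$, which proves consistency. Expanding the likelihood equations gives
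\[
0=\nabla L_n(\mu_*,t_*)+(J+o(1))\big(\log_{\mu_*}\mu_n,\ t_n-t_*\big),
\]
and the classical CLT applies to the first term.

In the second case, the proportion $\alpha_n$ of observations at $-e$ eventually lies in $(0,\frac12)$. Then $\mu_n=e$ and $t_n=\Lambda^{-1}(\alpha_n)$ by Theorem~\ref{thm:main}. The delta method applies by Lemma~\ref{lem:delta}.
\end{proof}

\begin{remark}
For the two pole distribution the Hessian of $L(\cdot,t_*)$ at $e$ vanishes, as observed by \citet{EHHS}. This makes the estimator smeary when $t$ is frozen at $t_*$. It does not affect the joint estimator, because $t_n$ adjusts to $\alpha_n$. Note also that Theorem~\ref{thm:clt} concerns a fixed distribution. We claim no uniformity as $\E[X]\to0$, cf. \citet{HEH}.
\end{remark}

\subsection{Fixed $t$}

The fitted variance is also a threshold beyond which all diffusion means are well behaved.

\begin{cor}\label{cor:fixed}
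Let $X$ be a random variable on $\cS^m$ with $0<|\E[X]|<1$. For every $t>t_*$, the set $E_t(X)$ is a single point at which $L(\cdot,t)$ has a positive definite Hessian. For two pole distributions, $E_t(X)$ has more than one point for every $t<t_*$.
\end{cor}
\begin{proof}
Let $t>t_*$ and $\mu\in E_t(X)$. By Lemma~\ref{lem:exist}, $L$ attains its minimum over $\cS^m\times[t,\infty)$. It has no critical point there, so the minimum is attained at time $t$, and thus at $(\mu,t)$. Hence $\partial_tL(\mu,t)\ge0$, and the inequality is strict since $(\mu,t)$ is not critical. Now \eqref{eq:lambda} gives $\lambda>0$, and Lemma~\ref{lem:fixed} applies.

For a two pole distribution, the Hessian of $L(\cdot,t)$ at $\pm e$ is $\lambda$ times the metric. For $t<t_*$ both values in \eqref{eq:twopole} are negative. So $\pm e\notin E_t(X)$, and $y\mapsto2\ip yee-y$ maps any minimizer to a different one.
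\end{proof}

For $t>t_*$, the hypotheses of the CLT of \citet[Theorem 4.5]{EHHS} therefore hold with the standard rate.

\section{Diffusion means on other spaces}\label{sec:other}

We now show that the restriction to spheres is necessary. For a different characterization of the round sphere by its heat kernel, see \citet{BM}.

\begin{theorem}\label{thm:converse}
Let $\cM$ be a compact connected Riemannian symmetric space that is not a round sphere of any radius. Then there is an $X$ with a smooth positive density for which $D(X)$ has more than one point.
\end{theorem}
\begin{proof}
We have $m\ge2$, since a circle is a round sphere. The map $\Phi$ is equivariant for an orthogonal representation of the isometry group, which acts transitively. Hence $|\Phi|^2=N$, and $\hat\Phi=\Phi/\sqrt N$ maps $\cM$ to $\cS^{N-1}$. Fix $0<\eps<N^{-1/2}$ and consider the smooth positive densities
\[
q_v=1+\eps\ip v\Phi,\quad v\in\cS^{N-1},\qquad q_{y,s}=(1-s)\,p(\cdot,y,1)+s\,q_{\hat\Phi(y)},\quad(y,s)\in\cM\times[0,1].
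\]
Under $q_v$ we have $\E[\Phi(X)]=\eps v$, and under $q_{y,s}$ it is a positive multiple of $\Phi(y)$. By Lemma~\ref{lem:exist}, each of these densities has a minimizer, with negative minimum value.

Suppose that all these minimizers are unique. Then they depend continuously on the parameters. Indeed, along a convergent sequence of parameters the minimum values stay below a negative constant. By \eqref{eq:small} and the uniform convergence $p\to1$ as $t\to\infty$, the minimizers stay in a compact set, and each cluster point minimizes the limiting function.

Let $F(v)\in\cM$ be the location component of the minimizer for $q_v$. By Jensen's inequality the minimizer for $q_{y,0}$ is $(y,1)$. The family $q_{y,s}$ thus yields a homotopy from the identity of $\cM$ to $F\circ\hat\Phi$. So $\hat\Phi$ is injective on homology with coefficients in $\Z/2$. As $H_m(\cM;\Z/2)\ne0$, we conclude that $N-1=m$ and that $\hat\Phi$ is surjective. By equivariance $\hat\Phi$ has constant rank, and by Sard's theorem the rank is $m$. Hence $\hat\Phi$ is a covering of $\cS^m$, and so a diffeomorphism.

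Thus $\cM$ is simply connected, and by the K\"unneth formula it is not a product of compact manifolds of positive dimension. It is therefore an irreducible symmetric space, so its isotropy representation is irreducible, cf. \citet{Hel}. The pullback of the round metric under $\hat\Phi$ is invariant, hence a constant multiple of the metric of $\cM$. So $\cM$ is a round sphere, a contradiction.
\end{proof}

Even a unique minimizer can be degenerate on such spaces.

\begin{example}[Directional smeariness on the torus]\label{ex:torus}
On $\cS^1\times\cS^1$, with angles $\theta_1,\theta_2$, let $X$ have the density
\[
(1+2a\cos\theta_1)\big(1+2\alpha\cos\theta_2+\tfrac12\cos2\theta_2\big),\qquad0<a,\alpha<\tfrac14.
\]
Taking logarithms in the Jacobi triple product \eqref{eq:triple} gives
\[
\ln h_1(\cos\theta,t)=\sum_{j\ge1}\ln(1-e^{-jt})+\sum_{n\ge1}\frac{(-1)^{n+1}\cos n\theta}{n\sinh(nt/2)}.
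\]
Put $s=1/\sinh(t/2)$, $z=s\cos y_2$ and $C(s)=-2\sum_j\ln(1-e^{-jt})$. Then
\[
L(y,t)=as(1-\cos y_1)+\Psi(s,z)-as-\alpha z,\qquad\Psi(s,z)=C(s)+\frac{2z^2-s^2}{16\sqrt{1+s^2}}.
\]
Since $e^{-t/2}=s/(1+\sqrt{1+s^2})$, the function $C$ is analytic at $0$ with $C(s)=s^2/2+O(s^4)$. So $\Psi$ has Hessian $\mathrm{diag}(\frac78,\frac14)$ at the origin and is strongly convex on a triangle $\{|z|\le s\le s_1\}$. Also $C(s)\ge2/(e^t-1)\ge s^2/(2\sqrt{1+s^2})$, so there is $c>0$ with $\Psi\ge cs$ for $s\ge s_1$.

Choose $(a,\alpha)=\nabla\Psi(s_0,s_0)=(\frac78,\frac14)s_0+O(s_0^3)$, with $s_0\in(0,s_1)$ so small that $a,\alpha\in(0,\frac14)$ and $a+\alpha<c$. On the triangle, $\Psi-as-\alpha z$ has its unique minimum at $(s_0,s_0)$. The minimum is negative, and the function is positive for $s\ge s_1$. Hence $D(X)$ is the single point $((0,0),t_0)$, where $t_0$ corresponds to $s_0$. Because $\partial_z\Psi(s_0,s_0)=\alpha$, the $y_2$-row of $\Hess L$ vanishes there, and $L$ grows like $y_2^4$ in this direction, but like $y_1^2$ in the other.

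The joint estimator does not converge with rate $n^{-1/2}$. Otherwise, expanding the likelihood equation for $y_2$ would give $\sqrt n\,\partial_{y_2}L_n((0,0),t_0)\to0$ in probability. This contradicts the classical CLT, as the score has positive variance.
\end{example}

\begin{remark}
The defect disappears if each factor is given its own variance. On a product of spheres $L$ then splits into a sum, and Theorems~\ref{thm:main} and~\ref{thm:clt} apply to each factor. We have not decided whether some compact manifold that is not symmetric has unique optimal parameters for all distributions that admit them.
\end{remark}

\appendix
\section{Auxiliary Results}\label{sec:aux}

We prove Theorem~\ref{thm:kernel} by running the heat flow of $\cS^m$ from the heat kernel of the circle at a small time. The ordinary differential equations for zeros are a standard tool for the Euclidean heat flow, cf. \citet{CSV}. Part 2 is an inequality of Griffiths--Hurst--Sherman type, and the idea of propagating such inequalities by the maximum principle goes back to \citet{EMN}. For the maximum principle applied to the spherical heat kernel, see \citet{ACMM}.

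\subsection{Auxiliary Lemmas for Theorem \ref{thm:kernel}}

\begin{lemma}\label{lem:zeros}
Let $f$ be a polynomial that is positive on $[-1,1]$ and whose zeros are simple and lie in $(-\infty,-1)$. Then $e^{tA}f$ has the same properties for all $t\ge0$.
\end{lemma}
\begin{proof}
The flow preserves the degree $n$ and, being the heat flow of a zonal function, positivity on $[-1,1]$. So on bounded time intervals the zeros $x_j$ stay bounded and cannot reach $-1$. As long as they are real and simple, differentiating $(e^{tA}f)(x_j)=0$ gives
\[
\dot x_j=(x_j^2-1)S_j+\frac m2x_j,\qquad S_j=\sum_{i\ne j}\frac1{x_j-x_i}.
\]
Therefore
\[
\frac d{dt}\sum_{i<j}\ln|x_i-x_j|=\sum_j\dot x_jS_j=\sum_j(x_j^2-1)S_j^2+\frac m2\binom n2\ge0.
\]
Hence no two zeros collide, and they remain real and simple.
\end{proof}

\begin{lemma}\label{lem:max}
Let $w$ be smooth on $[-1,1]\times[0,T]$ with $w(\cdot,0)\ge0$ and
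\[
\partial_tw\ge\tfrac12(1-x^2)w''+\beta w'+\gamma w,
\]
where $\beta,\gamma$ are continuous and $\beta(1,t)\le0\le\beta(-1,t)$. Then $w\ge0$.
\end{lemma}
\begin{proof}
Let $c>\max\gamma$ and suppose that $e^{-ct}w$ has a negative minimum. It is attained at a positive time, and there $\partial_tw\le cw<\gamma w$. But at that point $(1-x^2)w''\ge0$ and $\beta w'\ge0$, also if $x=\pm1$. This is a contradiction.
\end{proof}

For $m=1$, the Jacobi triple product states that
\begin{equation}\label{eq:triple}
h_1(x,t)=\prod_{j\ge1}(1-e^{-jt})\big(1+2e^{-(j-1/2)t}x+e^{-(2j-1)t}\big).
\end{equation}
This is part 1 of Theorem~\ref{thm:kernel} with $a_j=\cosh((j-\frac12)t)$. For the facts on theta functions and the Weierstrass function $\wp$ used below, see \citet[Chapters 20 and 21]{WW}.

\begin{lemma}\label{lem:circle}
For $m=1$ and all sufficiently small $t>0$, the function $U$ is nondecreasing and $\rho$ is positive and nonincreasing in $x\in[-1,1]$.
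\end{lemma}
\begin{proof}
In this proof we regard all functions as functions of $\theta\in[0,\pi]$, where $x=\cos\theta$. Put $Z=\partial_\theta\ell=-\varphi\sin\theta$ and $Q=Z_\theta=-U$. We must show that $Q$ and $\rho$ are nondecreasing in $\theta$ and that $\rho>0$.

Since $h_1$ is a theta function, $Q(\theta)=\mathrm{const}-\wp(\theta-\pi-it/2)$, where $\wp$ has periods $2\pi$ and $it$. By the differential equation of $\wp$, both $Q_\theta^2$ and $Q_{\theta\theta}$ are polynomials in $Q$, with leading terms $-4Q^3$ and $-6Q^2$. The zeros of $Q_\theta$ are simple and come from the half periods, so in $[0,\pi]$ they are $0$ and $\pi$. Also $Q(0)=-\varphi|_{x=1}<0<\varphi|_{x=-1}=Q(\pi)$. Hence $Q$ is strictly increasing and $Q_{\theta\theta}(0)>0$.

The heat equation gives $\partial_tZ=\frac12Q_\theta+ZQ$, so $\rho=-Q-Q_\theta/(2Z)$ on $(0,\pi)$. Letting $\theta\to0$,
\[
\rho(0)=-Q(0)-\frac{Q_{\theta\theta}(0)}{2Q(0)}>-Q(0)>0.
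\]
Writing the kernel as a wrapped Gaussian, we find $Q(0)=-1/t+O(e^{-1/t})$ and $Q(\pi)=\pi^2/t^2-1/t+O(e^{-1/t})$, and these expansions may be differentiated in $t$. At both endpoints $\rho=-\partial_t\ln|Q|$. Thus $t\rho(0)\to1$ and $t\rho(\pi)\to2$ as $t\to0$. We fix $t$ so small that $\rho(0)<\rho(\pi)$.

We claim that $\rho$ takes each value $c>-Q(0)$ at most once in $(0,\pi)$. Since $Q+c>0$, the function
\[
G=Z+\frac{Q_\theta}{2(Q+c)}=\frac{Z\,(c-\rho)}{Q+c}
\]
is smooth on $[0,\pi]$ and vanishes at both endpoints. Its derivative is
\[
G_\theta=\frac{2Q(Q+c)^2+Q_{\theta\theta}(Q+c)-Q_\theta^2}{2(Q+c)^2}.
\]
The numerator is a polynomial in $Q$ of degree at most two, because the coefficient of $Q^3$ is $2-6+4=0$. If $\rho=c$ at two interior points, Rolle's theorem gives three zeros of $G_\theta$, with distinct values of $Q$. Then $G\equiv0$ and $\rho\equiv c$, contradicting $\rho(0)<\rho(\pi)$. This proves the claim.

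If $\rho$ dropped below $\rho(0)$, it would take values slightly below $\rho(0)$ twice. So $\rho\ge\rho(0)>-Q(0)$ throughout. Hence $\rho$ is positive and injective on $(0,\pi)$, and therefore increasing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}

\begin{proof}
\emph{Step 1: approximation.} Let $\nu$ be a finite measure on $\cS^m$ that is invariant under the isometries fixing a point $e$. Its heat flow is given by the series \eqref{eq:series} with the $l$-th term multiplied by $\int R_l(\ip ye)\,d\nu(y)$. We have $|R_l|\le1$ on $[-1,1]$, and hence $|R_l(x)|\le(1+2|x|)^l$ on $\C$ by Bernstein's lemma. The numbers $d_l$ grow polynomially. So for $t>0$ the flow is an entire function of $x$ of order zero. Moreover, weak convergence of $\nu$ implies locally uniform convergence of the flow on $\C\times(0,\infty)$, with all derivatives.

Let $h^\eps$ be the solution of $\partial_th^\eps=Ah^\eps$ with $h^\eps(\cdot,0)=c_\eps h_1(\cdot,\eps)$, where $c_\eps$ makes $h^\eps(\ip\cdot e,0)$ a probability density on $\cS^m$. It is positive and smooth on $[-1,1]\times[0,\infty)$, because the coefficients of a smooth zonal function decay faster than any power of $l$ and the derivatives of $R_l$ on $[-1,1]$ grow polynomially. As $\eps\to0$, the initial densities converge weakly to the point mass at $e$. Hence $h^\eps\to h$ in the above sense.

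\emph{Step 2: zeros.} Lemma~\ref{lem:zeros} applies to the partial products of \eqref{eq:triple}. By Step 1 and Hurwitz's theorem, all zeros of $h^\eps(\cdot,t)$, and then of $h(\cdot,t)$, lie in $(-\infty,-1]$. By positivity, $-1$ is not a zero. Hadamard's factorization theorem now gives part 1. It also shows that the nonconstant function $h^\eps(\cdot,t)$ satisfies the hypotheses of Lemma~\ref{lem:product} for all $t\ge0$.

By Step 1 it suffices to prove parts 2 and 3 for $h^\eps$ with small $\eps$. From now on the quantities \eqref{eq:notation} refer to $h^\eps$.

\emph{Step 3: monotonicity of $U$.} The heat equation reads
\[
\partial_t\ell=\tfrac12\ell_{\theta\theta}+\tfrac12\ell_\theta^2-\tfrac{m-1}2x\varphi.
\]
We apply $-\partial_\theta^2=-(1-x^2)\partial_x^2+x\partial_x$ and use
\[
\partial_\theta^2\big(\tfrac12\ell_\theta^2\big)=U^2-(1-x^2)\varphi U',\qquad\partial_\theta^2(x\varphi)=-xU'+2\varphi'.
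\]
This yields
\[
\partial_tU=\tfrac12(1-x^2)U''+\big((1-x^2)\varphi-\tfrac m2x\big)U'-U^2+(m-1)\varphi'.
\]
Hence $w=U'$ satisfies, with a continuous function $\gamma$,
\[
\partial_tw=\tfrac12(1-x^2)w''+\big((1-x^2)\varphi-(\tfrac m2+1)x\big)w'+\gamma w+(m-1)\varphi''.
\]
We have $\varphi''>0$ by Lemma~\ref{lem:product} and $w(\cdot,0)\ge0$ by Lemma~\ref{lem:circle}. Lemma~\ref{lem:max} gives $U'\ge0$.

\emph{Step 4: monotonicity of $\rho$.} Put $g=\ln\varphi$. From $\partial_t\varphi=u'$ and $2u=(1-x^2)(\varphi'+\varphi^2)-mx\varphi$ we get
\[
\partial_tg=\tfrac12(1-x^2)(g''+g'^2)-(\tfrac m2+1)xg'-U-\tfrac m2.
\]
We differentiate in $t$, using $\partial_tg=-\rho$, $\partial_tU=-\rho U+(1-x^2)\varphi\rho'$ and $g'+\varphi=\psi$. This gives
\begin{equation}\label{eq:rhopde}
\partial_t\rho=\tfrac12(1-x^2)\rho''+\big((1-x^2)\psi-(\tfrac m2+1)x\big)\rho'-U\rho.
\end{equation}
At time $0$, the function $u=Ah^\eps/h^\eps$ differs from the corresponding function of the circle at time $\eps$ by $-\frac{m-1}2x\varphi$. Therefore
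\[
\rho(x,0)=\rho_{\cS^1}(x,\eps)+\tfrac{m-1}2(1-xk),
\]
which is positive and nonincreasing by Lemmas~\ref{lem:circle} and~\ref{lem:product}. Lemma~\ref{lem:max} applied to \eqref{eq:rhopde} shows that $\rho\ge0$. Differentiating \eqref{eq:rhopde} in $x$, we see that $w=-\rho'$ satisfies, with another continuous function $\gamma$,
\[
\partial_tw=\tfrac12(1-x^2)w''+\big((1-x^2)\psi-(\tfrac m2+2)x\big)w'+\gamma w+U'\rho.
\]
The last term is nonnegative by Step 3. Lemma~\ref{lem:max} gives $\rho'\le0$, which completes the proof.
\end{proof}

\end{document}
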